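\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Q}{\mathcal Q}

\begin{document}
\title[Biharmonic and polyharmonic Neumann problems on convex domains]{On the regularity of the solutions to biharmonic and polyharmonic Neumann problems on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem for $(-\Delta)^m$, and in particular the free plate problem, on an arbitrary bounded convex domain $\Omega$ of $\R^N$. We prove that the solutions belong to $H^{m+1}(\Omega)$ whenever the datum is in the dual of $H^{m-1}(\Omega)$, for all $m$ and $N$, with a constant which does not depend on $\Omega$. For plates the result holds for all Poisson ratios in $[-\frac1N,1)$. On the other hand, for all $m\geq2$ and $N\geq4$ we construct a convex domain and a smooth datum for which the derivatives of order $m$ of the solution are unbounded. This is in contrast with what is known for free membranes and for clamped plates. As applications, we obtain $W^{m,p}$ estimates, the convergence of biharmonic Steklov expansions in $H^3(\Omega)$, and the monotonicity in $m$ of the $m$-th roots of the Neumann eigenvalues on convex domains.
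\end{abstract}
\maketitle

\section{Introduction}
We study the regularity up to the boundary of the solutions to higher order Neumann problems on a bounded convex domain $\Omega$ in $\R^N$, $N\geq2$. No smoothness of $\partial\Omega$ is assumed. The model case is the free plate problem
\begin{equation}\tag{${\rm N}_\sigma$}\label{plate}
\begin{cases}
\Delta^2u=f, & {\rm in\ }\Omega,\\
(1-\sigma)\frac{\partial^2u}{\partial\nu^2}+\sigma\Delta u=0, & {\rm on\ }\partial\Omega,\\
-(1-\sigma){\rm div}_{\partial\Omega}(D^2u\cdot\nu)_{\partial\Omega}-\frac{\partial\Delta u}{\partial\nu}=g, & {\rm on\ }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal and $\sigma\in\big(-\frac1{N-1},1\big)$ is the Poisson ratio. Together with \eqref{plate} we consider, for every $m\geq1$, the Neumann problem for $(-\Delta)^m$ associated with the energy $\int_\Omega|D^mu|^2dx$. Both problems are understood in the weak sense, see \eqref{weak}.

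The boundary operators in \eqref{plate} are those of the Steklov problems by which P.D. Lamberti and L. Provenzano \cite{LP} describe the traces of $H^2(\Omega)$ and expand biharmonic functions on Lipschitz domains. That theory takes place in the energy space $H^2(\Omega)$. The shear force in \eqref{plate}, however, is of the third order, and it is natural to ask on which non-smooth domains the solutions have square summable third derivatives.

For the Laplacian the corresponding question has a classical answer, which goes back to J. Kadlec \cite{kadlec} for the Dirichlet problem, see \cite[Chapter 3]{grisvard} for the Neumann problem. On every convex domain the solutions satisfy
\begin{equation}\label{classical}
\|D^2u\|_{L^2(\Omega)}\leq\|\Delta u\|_{L^2(\Omega)}.
\end{equation}
Convexity also gives pointwise bounds for regular data. The gradient of the solution to the Neumann problem for the Laplacian is bounded \cite{mazya}, and S. Mayboroda and V. Maz'ya \cite{MM} proved that the Hessian of the solution to the Dirichlet problem for $\Delta^2$ is bounded. Both results hold in every dimension.

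Much less is known about higher order Neumann problems. On planar polygons, problem \eqref{plate} can be analyzed by computing the corner exponents \cite{BR}. On Lipschitz domains it was solved with data in $L^p$ by G. Verchota \cite{verchota}, see also \cite{shen07} and the survey \cite{BM}, but the gain is then only half a derivative. We are not aware of a version of \eqref{classical} for problem \eqref{plate} on general convex domains.

Our first result is such a version, in every order and dimension. We prove that if the datum is the functional $\varphi\mapsto\int_\Omega F:D^{m-1}\varphi\,dx$ with $F\in L^2(\Omega)$, then $u\in H^{m+1}(\Omega)$ and
\begin{equation}\label{intro1}
\|D^{m+1}u\|_{L^2(\Omega)}\leq\|F\|_{L^2(\Omega)}.
\end{equation}
The constant $1$ is optimal. For problem \eqref{plate} with $0\leq\sigma<1$ we obtain
\begin{equation}\label{intro2}
\|D^3u\|_{L^2(\Omega)}\leq\frac{2}{(1-\sigma)\sqrt{4-\sigma}}\,\|F\|_{L^2(\Omega)},
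\end{equation}
and for $-\frac1N\leq\sigma<0$ the same holds with a constant depending on $N$ and $\sigma$, see Theorem \ref{main}. For $\sigma\geq0$, a local form of these estimates gives well-posedness in $W^{m,p}(\Omega)$ when $|\frac1p-\frac12|<\frac1N$, hence for all $1<p<\infty$ in the plane, see Theorem \ref{Wmp}.

In view of \cite{mazya,MM} one might expect $D^mu$ to be bounded. Our second result is that this is false. For every $m\geq2$ and $N\geq4$, and for every Poisson ratio if $m=2$, there are a convex domain and a datum $f\in C^\infty(\overline\Omega)$ such that
$$
D^mu\notin L^p(\Omega)\quad{\rm for\ some\ }p<\infty,
$$
see Theorem \ref{counter}. The singularity is located at the vertex of a convex cone which can be taken arbitrarily close to a half-space.

Inequality \eqref{intro1} also has a spectral consequence, which relies on the value of the constant. Let $\mu_j^{(m)}$ be the Neumann eigenvalues of $(-\Delta)^m$. In \cite{provenzano} it is proved that $\mu^{(2)}_j\leq(\mu_j^{(1)})^2$ on convex domains, and it is left open whether the Neumann eigenvalues enjoy a monotonicity with respect to the order, as the Dirichlet ones do. We show that on convex domains
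$$
\mu_j^{(1)}\geq\big(\mu_j^{(2)}\big)^{\frac12}\geq\big(\mu_j^{(3)}\big)^{\frac13}\geq\cdots\qquad{\rm for\ all\ }j.
$$

Some cases are not settled here. We do not prove \eqref{intro2}, with any constant, for $-\frac1{N-1}<\sigma<-\frac1N$, and we do not decide whether $D^mu$ is bounded when $N=2$ or $N=3$.

The proof of \eqref{intro1} and \eqref{intro2} regards $D^{m-1}u$ as a field whose gradient is constrained to be symmetric. We penalize the constraint and apply the integral identity of P. Grisvard \cite[Theorem 3.1.1.1]{grisvard} to the stress of the resulting second order system. The identity has been applied to the stress of the Stokes system by P. Tolksdorf \cite{tolksdorf} and by J. Geng and Z. Shen \cite{GS}, and we pass to $W^{m,p}$ as in \cite{GS}.

The work closest to \eqref{intro1} is that of K. Balasubramanian and S. Kasiviswanathan \cite[\S4]{BK}. By means of a Hodge decomposition, they prove a Bochner type estimate for curl-free symmetric tensor fields with respect to smooth log-concave measures on the whole of $\R^N$, with a constant independent of the rank. This is the counterpart of \eqref{intro1} without boundary, and \eqref{intro1} could presumably also be deduced from it by approximation. The argument given here is different, and it allows for the Poisson ratio.

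The counterexample uses the operator pencils of V. Kondrat'ev \cite{kon,KMR}. The choice of the cone is suggested by the Fourier analytic tests for convex bodies which are not zonoids \cite{koldobsky}. Centrally symmetric bodies of this kind exist in $\R^{N-1}$ only if $N\geq4$.

The plan of the paper is the following. Section \ref{pre} contains the notation and some known facts. In Section \ref{reg} we prove the estimates in $H^{m+1}$ and in $W^{m,p}$. Section \ref{cex} is devoted to the counterexample. In Appendix \ref{mono} we compare the Neumann eigenvalues of different orders, and in Appendix \ref{stek} we return to the Steklov expansions of \cite{LP}.

\section{Preliminaries and notation}\label{pre}
By $\Sy^l$ we denote the space of symmetric tensors of rank $l$ on $\R^N$. For two tensors of the same rank, $S:T$ is the sum of the products of the corresponding entries, and $|S|^2=S:S$. We write $D^lu=(\partial_{i_1}\cdots\partial_{i_l}u)\in\Sy^l$. For a field $w=(w_K)$, where $K$ is a string of indices, we set $(\nabla w)_{jK}=\partial_jw_K$. Repeated indices are summed. By $\mathcal P_l$ we denote the polynomials of degree at most $l$.

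In order to treat all problems at once, we agree that $\sigma\in\big(-\frac1{N-1},1\big)$ if $m=2$, and that $\sigma=0$ if $m\ne2$. For a tensor $S$ of rank $m$ we set
$$
\M S=(1-\sigma)S+\sigma({\rm tr}\,S)I\ \ {\rm if\ }m=2,\qquad\M S=S\ \ {\rm if\ }m\neq2.
$$
The map $\M$ is symmetric and $\M S:S\geq\min\{1-\sigma,1+(N-1)\sigma\}|S|^2$. We set
$$
\Q_\Omega(u,\varphi)=\int_\Omega\M D^mu:D^m\varphi\,dx.
$$
The Neumann problem with datum $\ell\in(H^m(\Omega))'$ consists in finding $u\in H^m(\Omega)$ such that
\begin{equation}\label{weak}
\Q_\Omega(u,\varphi)=\ell(\varphi)\,,\ \ \ \forall\varphi\in H^m(\Omega).
\end{equation}
It is solvable if and only if $\ell$ vanishes on $\mathcal P_{m-1}$, and the solution is unique modulo $\mathcal P_{m-1}$. Problem \eqref{plate} corresponds to $m=2$ and $\ell(\varphi)=\int_\Omega f\varphi\,dx+\int_{\partial\Omega}g\varphi\,dS$.

The local estimates will be obtained by means of weights.

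\begin{defn}
Let $\Omega$ be a bounded convex domain. A weight $\rho$ on $\Omega$ is {\it admissible} if either $\rho=1$, or $m\geq2$, $\sigma\geq0$ and $\rho=\eta^{2m-2}$ with $\eta$ smooth, positive and concave in $\Omega$.
\end{defn}

We write $\rho=e^{-V}$. Then $V$ is convex, and
\begin{equation}\label{Vconvex}
D^2V\geq\tfrac12\nabla V\otimes\nabla V\qquad{\rm if\ }m=2.
\end{equation}
We denote by $\|\cdot\|_\rho$ the norm of $L^2_\rho=L^2(\rho\,dx)$, and by $H^m_\rho(\Omega)$ the space of functions whose derivatives up to the order $m$ are in $L^2_\rho(\Omega)$. On every convex domain $\omega\subseteq\Omega$ we have the Poincar\'e inequality for log-concave weights \cite{PW,FNT}, namely
\begin{equation}\label{poincare}
\|v\|_{L^2_\rho(\omega)}\leq\frac{{\rm diam}\,\omega}{\pi}\|\nabla v\|_{L^2_\rho(\omega)}\qquad{\rm if\ }\int_\omega\rho v\,dx=0.
\end{equation}

The restrictions of functions in $C^\infty(\R^N)$ are dense in $H^m_\rho(\Omega)$. Indeed, let $\bar x\in\Omega$ and $T_tv(x)=v(\bar x+t(x-\bar x))$ for $\frac12<t<1$. By concavity $T_t\eta\geq t\eta$, so the operators $T_t$ are uniformly bounded on $L^2_\rho(\Omega)$. Hence $T_tv\to v$ in $H^m_\rho(\Omega)$ as $t\to1$. Moreover $T_tv$ is of class $H^m$ in a neighborhood of $\overline\Omega$, so it can be mollified.

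Finally, we recall the consequence of Grisvard's identity that we need.

\begin{lem}\label{grisvard}
Let $\omega$ be a smooth bounded convex domain and $\rho=e^{-V}$ with $V\in C^\infty(\overline\omega)$. Let $X\in C^\infty(\overline\omega;\R^N)$ satisfy $X\cdot\nu=0$ on $\partial\omega$, and set ${\rm div}_\rho X=\rho^{-1}{\rm div}(\rho X)$. Then
$$
\int_\omega\rho\big(\partial_iX_j\partial_jX_i+X_iX_j\partial_i\partial_jV\big)dx\leq\int_\omega\rho\,({\rm div}_\rho X)^2dx.
$$
\end{lem}
\begin{proof}
We have $\partial_i{\rm div}_\rho X={\rm div}_\rho(\partial_iX)-X_j\partial_i\partial_jV$. Two integrations by parts show that the right-hand side minus the left-hand side equals $-\int_{\partial\omega}\rho\,X_i(\partial_iX_j)\nu_j\,dS$. By differentiating $X\cdot\nu=0$ along $X$, this is $\int_{\partial\omega}\rho\,X_iX_j\partial_i\nu_j\,dS$, which is non-negative by convexity.
\end{proof}

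\section{Sobolev regularity on convex domains}\label{reg}
In this section $\Omega$ is a bounded convex domain, $\sigma\geq-\frac1N$, and $\rho$ is an admissible weight.

\subsection{The penalized problem}
Let $\omega$ be a smooth convex domain with $\overline\omega\subset\Omega$, and let $F\in C^\infty(\overline\omega;\Sy^{m-1})$ satisfy $\int_\omega\rho F\,dx=0$. We denote by $\mathsf S$ the symmetrization of a tensor in its last $m$ indices, which is an orthogonal projection. For a field $w$ with values in $\Sy^{m-1}$ and for $s>0$ we set
$$
\mathcal Cw=\nabla w-\mathsf S\nabla w,\qquad\Sigma=\M\nabla w+s\,\mathcal Cw.
$$
We consider the problem
\begin{equation}\label{pen}
\int_\omega\rho\,\Sigma:\nabla\psi\,dx=\int_\omega\rho\,F:\psi\,dx\,,\ \ \ \forall\psi\in H^1(\omega;\Sy^{m-1}),
\end{equation}
in the unknown $w\in H^1(\omega;\Sy^{m-1})$ with $\int_\omega\rho w\,dx=0$. This is a coercive Neumann problem for a second order system with smooth data. It has a unique solution $w=w_s$, which is smooth in $\overline\omega$ (see \cite[Chapter 4]{mclean}), and
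\begin{equation}\label{strong}
\partial_j(\rho\Sigma_{jK})=-\rho F_K\ \ {\rm in\ }\omega,\qquad\nu_j\Sigma_{jK}=0\ \ {\rm on\ }\partial\omega.
\end{equation}

We want to bound $D^2w_s$ uniformly in $s$. The next lemma shows that the terms of order $s^2$ have the right sign. By $\tau$ we denote the exchange of the first two indices of a tensor, and by $\Pi$ the symmetrization in all indices.

\begin{lem}\label{algebra}
Let $Z$ be a tensor of rank $m+1$ with $\tau Z=Z$, and let $W=Z-\mathsf SZ$. Then
$$
W:\tau W\geq\frac1m|W|^2.
$$
\end{lem}
\begin{proof}
Subtracting $\Pi Z$ from $Z$ does not change $W$, so we may assume that $\Pi Z=0$. Let $Y=\mathsf SZ$. Then $\Pi Y=0$. Since $Y$ is symmetric in the last $m$ indices, $(m+1)\Pi Y$ is the sum of $Y$ and of the $m$ tensors obtained by exchanging its first index with another one. Each of these has the same scalar product with $Y$, hence
$$
Y:\tau Y=-\frac1m|Y|^2,\qquad\Big|\frac{Y+\tau Y}2\Big|^2=\frac{m-1}{2m}|Y|^2.
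$$
From $|Y|^2=Z:Y=Z:\frac12(Y+\tau Y)$ we deduce that $|Y|^2\leq\frac{m-1}{2m}|Z|^2$. Now $|W|^2=|Z|^2-|Y|^2$ and $W:\tau W=|Z|^2-(2+\frac1m)|Y|^2$. Therefore
\[
W:\tau W-\frac1m|W|^2=\frac{m-1}m|Z|^2-2|Y|^2\geq0.\qedhere
\]
\end{proof}

\begin{lem}\label{uniform}
There exist $C_0,s_0>0$ depending only on $N$ and $\sigma$ such that
$$
\|D^2w_s\|_{L^2_\rho(\omega)}\leq C_0\|F\|_{L^2_\rho(\omega)}\qquad{\rm for\ all\ }s\geq s_0.
$$
If $\rho=1$ and $\sigma\geq0$, one can take $C_0=\frac2{(1-\sigma)\sqrt{4-\sigma}}$.
\end{lem}
\begin{proof}
By \eqref{strong} we can apply Lemma \ref{grisvard} to $X=(\Sigma_{jK})_{j=1}^N$ for each $K$. Summing over $K$ we get
\begin{equation}\label{basic}
\int_\omega\rho\big(B+\Sigma_{iK}\Sigma_{jK}\partial_i\partial_jV\big)dx\leq\int_\omega\rho|F|^2dx,\qquad B:=\nabla\Sigma:\tau\nabla\Sigma.
\end{equation}
Let $Z=D^2w$, $W=\nabla\mathcal Cw=Z-\mathsf SZ$ and $\Sigma^0=(1-\sigma)\nabla w+s\,\mathcal Cw$. Since $\tau Z=Z$ and $Z:W=|W|^2\geq0$, Lemma \ref{algebra} gives
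\begin{equation}\label{B0}
\nabla\Sigma^0:\tau\nabla\Sigma^0\geq(1-\sigma)^2|Z|^2+\frac{s^2}m|W|^2.
\end{equation}
If $\sigma=0$ then $\Sigma=\Sigma^0$, and the statement follows with $C_0=1$.

Let now $m=2$. Then $\Sigma=\Sigma^0+\sigma({\rm div}\,w)I$ and $(\mathcal Cw)_{ik}=\frac12(\partial_iw_k-\partial_kw_i)$. We introduce the vector fields
$$
g=\nabla{\rm div}\,w,\qquad q_i=\partial_k(\mathcal Cw)_{ik},\qquad h_k=\partial_j\Sigma_{jk}.
$$
We have $\Delta w=g-2q$ and $h=(1-\sigma)\Delta w+\sigma g-sq$. Hence
\begin{equation}\label{q}
sq=\theta(g-h),\qquad\theta:=\frac s{s+2-2\sigma}\in(0,1).
\end{equation}
Since $\partial_k\Sigma^0_{ik}=(1-\sigma)g_i+sq_i$, we find
$$
B=\nabla\Sigma^0:\tau\nabla\Sigma^0+2\sigma g\cdot\big((1-\sigma)g+sq\big)+\sigma^2|g|^2.
$$
The tensor $W$ is skew-symmetric in its last two indices and $q_i=\sum_{k\ne i}W_{kik}$, so $|W|^2\geq\frac2{N-1}|q|^2$ by the Cauchy--Schwarz inequality. By \eqref{B0} and \eqref{q} we conclude that
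\begin{equation}\label{B1}
B\geq(1-\sigma)^2|Z|^2+\frac{\theta^2}{N-1}|g-h|^2+\sigma(2-\sigma+2\theta)|g|^2-2\sigma\theta\,g\cdot h.
\end{equation}

Assume that $\sigma\geq0$. We drop the second term in \eqref{B1} and minimize the last two with respect to $g$. This gives
$$
B\geq(1-\sigma)^2|Z|^2-\frac{\sigma\theta^2}{2-\sigma+2\theta}|h|^2\geq(1-\sigma)^2|Z|^2-\frac\sigma{4-\sigma}|h|^2.
$$
If $\rho=1$ then $h=-F$, and \eqref{basic} yields the stated constant. In general $h=y-F$ with $y_k=\Sigma_{jk}\partial_jV$, and $\frac\sigma{4-\sigma}|h|^2\leq\frac13|y-F|^2\leq\frac12|y|^2+|F|^2$. By \eqref{Vconvex} the term $\frac12|y|^2$ is absorbed in \eqref{basic}, so we can take $C_0=\sqrt2/(1-\sigma)$.

Assume finally that $-\frac1N\leq\sigma<0$, so that $\rho=1$ and $h=-F$. The trace of $\Pi Z\in\Sy^3$ is the vector $t=\frac13(2g+\Delta w)=g-\frac23q$. Taking the scalar product of $\Pi Z$ with $\delta_{ij}t_k+\delta_{jk}t_i+\delta_{ki}t_j$ we obtain $|Z|^2\geq\frac3{N+2}|t|^2$. We keep $\varepsilon|Z|^2$ in \eqref{B1} and apply this inequality to the rest of the first term. By \eqref{q}, $B-\varepsilon|Z|^2$ is then bounded from below by a quadratic form in $(g,h)$ whose coefficients converge as $s\to\infty$. The coefficient of $|g|^2$ tends to $\gamma(\sigma)-\frac{3\varepsilon}{N+2}$, where
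$$
\gamma(\sigma)=\frac{3(1-\sigma)^2}{N+2}+\frac1{N-1}+4\sigma-\sigma^2.
$$
The function $\gamma$ is concave and $\gamma(0)>0$. Also $\gamma(-\frac1N)>0$, because at $\sigma=-\frac1N$ the first term exceeds $\frac3N$ and the second exceeds $\frac1N+\frac1{N^2}$. Thus $\gamma(\sigma)>0$. For $\varepsilon$ small and $s$ large we get $B\geq\varepsilon|Z|^2-C|h|^2$ with $C=C(N,\sigma)$, and \eqref{basic} gives the conclusion.
\end{proof}

\subsection{The estimate in $H^{m+1}$}
We can now prove the main result of this section. Inequalities \eqref{intro1} and \eqref{intro2} correspond to $\rho=1$.

\begin{thm}\label{main}
Let $\Omega$ be a bounded convex domain in $\R^N$, $m\geq1$, $\sigma\geq-\frac1N$, and let $\rho$ be an admissible weight. Assume that $u\in H^m_\rho(\Omega)$ and $F\in L^2_\rho(\Omega;\Sy^{m-1})$ satisfy
\begin{equation}\label{weighted}
\int_\Omega\rho\,\M D^mu:D^m\varphi\,dx=\int_\Omega\rho\,F:D^{m-1}\varphi\,dx\,,\ \ \ \forall\varphi\in H^m_\rho(\Omega).
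\end{equation}
Then $u\in H^{m+1}_\rho(\Omega)$ and
$$
\|D^{m+1}u\|_\rho\leq C_0\|F\|_\rho,
$$
where $C_0$ is the constant of Lemma \ref{uniform}.
\end{thm}
\begin{proof}
Let first $\omega$ and $F$ be as in the previous subsection. Choosing $\psi=w_s$ in \eqref{pen} and using \eqref{poincare}, we see that $\|\nabla w_s\|_\rho^2+s\|\mathcal Cw_s\|_\rho^2$ is bounded. By Lemma \ref{uniform}, along a sequence $s\to\infty$ the fields $w_s$ converge weakly in $H^2(\omega)$ to a field $w$ with $\mathcal Cw=0$ and $\|D^2w\|_\rho\leq C_0\|F\|_\rho$.

Since $\nabla w$ is symmetric, $w=D^{m-1}v$ for some $v\in H^{m+1}(\omega)$. Indeed, if $m\geq2$, each vector field $(w_{kK'})_{k=1}^N$ is curl-free, hence it is the gradient of a unique function $w'_{K'}$ with zero mean. By uniqueness $w'$ is a symmetric tensor. Its gradient $w$ is symmetric too, so the argument can be iterated.

We now choose $\psi=D^{m-1}\varphi$ in \eqref{pen}. Since $\mathcal Cw_s:D^m\varphi=0$, in the limit we find that $v$ solves \eqref{weighted} on $\omega$. Solutions are unique modulo $\mathcal P_{m-1}$, so the theorem holds on $\omega$ for smooth $F$. By density it holds on $\omega$ for all $F\in L^2(\omega;\Sy^{m-1})$ with $\int_\omega\rho F\,dx=0$.

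We pass to $\Omega$. Taking $\varphi\in\mathcal P_{m-1}$ in \eqref{weighted} gives $\int_\Omega\rho F\,dx=0$. Let $\omega_j$ be an increasing sequence of smooth convex domains with $\overline\omega_j\subset\Omega$ and union $\Omega$. Let $a_j$ be the mean of $F$ on $\omega_j$ with respect to $\rho\,dx$, so that $a_j\to0$. Let $u_j$ solve \eqref{weighted} on $\omega_j$ with datum $F-a_j$. By the first part of the proof and by \eqref{poincare},
$$
\|D^{m+1}u_j\|_{L^2_\rho(\omega_j)}\leq C_0\|F\|_\rho,\qquad\|D^mu_j\|_{L^2_\rho(\omega_j)}\leq C\|F\|_\rho,
$$
with $C$ independent of $j$. After subtracting polynomials we may also assume, by \eqref{poincare}, that the norms of $u_j$ in $H^m_\rho(\omega_j)$ are bounded.

Hence there exists $\tilde u\in H^{m+1}_\rho(\Omega)$ such that, along a sub-sequence, the derivatives $D^lu_j$, extended by zero, converge weakly to $D^l\tilde u$ in $L^2_\rho(\Omega)$ for all $l\leq m+1$. The function $\tilde u$ solves \eqref{weighted} and satisfies the required estimate. Since $u-\tilde u\in\mathcal P_{m-1}$, the proof is complete.
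\end{proof}

\begin{rem}\label{functional}
By the Riesz Theorem, the assumption of Theorem \ref{main} holds for some $F$ with $\|F\|_\rho\leq A$ as soon as the left-hand side of \eqref{weighted} is bounded by $A\|D^{m-1}\varphi\|_\rho$ for all $\varphi\in C^\infty(\R^N)$. In particular, the solutions to \eqref{weak} belong to $H^{m+1}(\Omega)$ whenever $\ell\in(H^{m-1}(\Omega))'$. For problem \eqref{plate} this covers $f\in L^2(\Omega)$ and $g\in H^{-\frac12}(\partial\Omega)$.

For $u\in C_c^\infty(\Omega)$ and $F=-\Delta D^{m-1}u$ there is equality in \eqref{intro1}, by Plancherel's Theorem. Thus the constant $1$ cannot be improved on any domain.
\end{rem}

\subsection{Local estimates and well-posedness in $W^{m,p}$}
We write $\Omega(x_0,r)=\Omega\cap B(x_0,r)$.

\begin{lem}\label{local}
Let $m\geq2$, $\sigma\geq0$, $x_0\in\overline\Omega$ and $r>0$. Assume that $u\in H^m(\Omega)$ and that $\Q_\Omega(u,\varphi)=0$ for all $\varphi\in H^m(\Omega)$ vanishing outside $B(x_0,2r)$. Then
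$$
\|D^{m+1}u\|_{L^2(\Omega(x_0,r))}\leq\frac Cr\|D^mu\|_{L^2(\Omega(x_0,2r))},
$$
where $C$ depends only on $N,m,\sigma$.
\end{lem}
\begin{proof}
We may assume that $x_0=0$ and $2r=1$. On the convex domain $U=\Omega(0,1)$ we use the admissible weight $\rho=\eta^{2m-2}$ with $\eta=1-|x|^2$. Let $\varphi\in C^\infty(\R^N)$. Since $2m-2\geq m$, the extension by zero of $\rho\varphi$ is in $H^m(\Omega)$. Hence
$$
\ell(\varphi):=\int_U\rho\,\M D^mu:D^m\varphi\,dx=-\int_U\M D^mu:\big(D^m(\rho\varphi)-\rho D^m\varphi\big)dx.
$$
By the Leibniz rule,
$$
|\ell(\varphi)|\leq C\|D^mu\|_{L^2(U)}\Big(\|\eta^{m-2}\varphi\|_{L^2(U)}+\sum_{l=1}^{m-1}\|D^l\varphi\|_\rho\Big).
$$
Since $x\cdot\nu\geq0$ on $\partial U$, we have $\int_U{\rm div}(\eta^{2m-3}\varphi^2x)\,dx\geq0$. This implies
$$
(4m-6)\int_U\eta^{2m-4}\varphi^2dx\leq\int_U\eta^{2m-3}\big((N+4m-6)\varphi^2+2|\varphi||\nabla\varphi|\big)dx,
$$
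and therefore $\|\eta^{m-2}\varphi\|_{L^2(U)}\leq C(\|\varphi\|_\rho+\|\nabla\varphi\|_\rho)$.

Subtracting an element of $\mathcal P_{m-2}$ from $\varphi$ does not change $\ell(\varphi)$. Thus \eqref{poincare} gives $|\ell(\varphi)|\leq C\|D^mu\|_{L^2(U)}\|D^{m-1}\varphi\|_\rho$. It remains to apply Theorem \ref{main} and Remark \ref{functional} on $U$.
\end{proof}

\begin{thm}\label{Wmp}
Let $\Omega$ be a bounded convex domain in $\R^N$, $m\geq2$, $\sigma\geq0$ and $|\frac1p-\frac12|<\frac1N$. For every $G\in L^p(\Omega;\Sy^m)$ there exists $u\in W^{m,p}(\Omega)$, unique modulo $\mathcal P_{m-1}$, such that
$$
\Q_\Omega(u,\varphi)=\int_\Omega G:D^m\varphi\,dx\,,\ \ \ \forall\varphi\in W^{m,p'}(\Omega).
$$
Moreover $\|D^mu\|_{L^p(\Omega)}\leq C\|G\|_{L^p(\Omega)}$, with $C$ independent of $G$.
\end{thm}
\begin{proof}
We use the following result of Shen \cite[Theorem 3.3]{shen05}. Let $T$ be a bounded operator on $L^2$ of a bounded Lipschitz domain $\Omega$, and let $q>2$. Assume that
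\begin{equation}\label{RH}
\Big(r^{-N}\int_{\Omega(x_0,r)}|TG|^qdx\Big)^{\frac1q}\leq C\Big(r^{-N}\int_{\Omega(x_0,2r)}|TG|^2dx\Big)^{\frac12}
\end{equation}
for all $x_0\in\overline\Omega$, all $r<r_0$ and all $G$ vanishing on $\Omega(x_0,4r)$. Then $T$ is bounded on $L^p$ for $2<p<q$.

The operator $TG=D^mu$ is bounded and self-adjoint on $L^2(\Omega;\Sy^m)$. The sets $\Omega(x_0,r)$ are convex and contain a ball of radius $cr$, so the Sobolev inequality holds on them with a uniform constant after scaling. By Lemma \ref{local}, inequality \eqref{RH} holds whenever $0<\frac12-\frac1q<\frac1N$. Hence $T$ is bounded on $L^p$ for $p\geq2$ in the stated range, and by duality for $p<2$. This gives existence and the estimate. Uniqueness for $p$ follows from existence for $p'$.
\end{proof}

\section{Solutions with unbounded derivatives of order $m$}\label{cex}
This section is devoted to the proof of the following theorem.

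\begin{thm}\label{counter}
Let $m\geq2$ and $N\geq4$, and let $\sigma\in\big(-\frac1{N-1},1\big)$ if $m=2$. There exist a bounded convex domain $\Omega$ in $\R^N$, a function $f\in C^\infty(\overline\Omega)$ and a solution $u\in H^m(\Omega)$ to \eqref{weak} with $\ell(\varphi)=\int_\Omega f\varphi\,dx$, such that $D^mu\notin L^p(\Omega)$ for some $p<\infty$.
\end{thm}

We write $x=(x',x_N)$, $H=\{x_N>0\}$ and $S_+=S^{N-1}\cap H$. We shall perturb the harmonic polynomial
$$
P(x)={\rm Im}\,(x_2+ix_1)^m.
$$
Its zero set consists of $m$ hyperplanes. We call a function {\it odd} if it changes sign under the reflection in each of them, and {\it invariant} if it is left unchanged by these reflections. Every odd polynomial is divisible by $P$. Since $P$ is harmonic,
\begin{equation}\label{MP}
\M D^mP:D^m\psi=(1-\sigma)\,m!\,P(\partial)\psi.
\end{equation}
The operator $P(\partial)$ is tangential to $\partial H$, hence $\Q_H(P,\psi)=0$ for all $\psi\in C_c^\infty(\R^N)$.

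Let $\phi\in C^\infty(\R^{N-1}\setminus\{0\})$ be invariant and positively homogeneous of degree one. We consider the cones
$$
K_\varepsilon=\{x\in\R^N:x_N>\varepsilon\phi(x')\},
$$
which are convex if $\phi$ is convex and $\varepsilon\geq0$.

\subsection{Homogeneous solutions}
Let $K=K_\varepsilon$. We denote by $X_\lambda(K)$ the space of odd functions in $H^m_{loc}(\overline K\setminus\{0\})$ which are positively homogeneous of degree $\lambda\in\R$. We call $u\in X_\lambda(K)$ a {\it homogeneous solution} if $\Q_K(u,\psi)=0$ for all $\psi\in C_c^\infty(\R^N\setminus\{0\})$. By elliptic regularity, homogeneous solutions are smooth in $\overline K\setminus\{0\}$. We set $\lambda^*=2m-N-\lambda$ and
$$
[u,v]_K=\int_{K\cap S^{N-1}}\M D^mu:D^mv\,dS.
$$

\begin{lem}\label{hom}
Let $u\in X_\lambda(K)$. The following statements hold.
\begin{enumerate}[i)]
\item The function $u$ is a homogeneous solution if and only if $[u,v]_K=0$ for all $v\in X_{\lambda^*}(K)$.
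\item If $u$ is a homogeneous solution and $\lambda>m-\frac N2$, then $\Q_K(u,\psi)=0$ for all $\psi\in C_c^\infty(\R^N)$.
\item The homogeneous solutions in $X_m(H)$ are the multiples of $P$.
\end{enumerate}
\end{lem}
\begin{proof}
By averaging over the group generated by the reflections, it suffices to consider odd test functions. Given an odd $\psi\in C_c^\infty(\R^N\setminus\{0\})$, the function $v(x)=\int_0^\infty\psi(tx)t^{-\lambda^*-1}dt$ is in $X_{\lambda^*}(K)$, and polar coordinates give $\Q_K(u,\psi)=[u,v]_K$. Every smooth element of $X_{\lambda^*}(K)$ arises in this way. This proves i).

If $\lambda>m-\frac N2$ then $u\in H^m_{loc}(\overline K)$. An odd $\psi\in C_c^\infty(\R^N)$ vanishes to the order $m$ at the origin, because its Taylor polynomials are divisible by $P$. Hence $\psi$ is a limit in $H^m(\R^N)$ of functions in $C_c^\infty(\R^N\setminus\{0\})$ with uniformly bounded supports, which proves ii).

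By ii) and regularity at a flat boundary, a homogeneous solution in $X_m(H)$ is smooth at the origin. It is therefore an odd polynomial of degree $m$, and iii) follows.
\end{proof}

We also need a solution in $H$ of the dual degree $m^*=m-N$.

\begin{lem}\label{dual}
There exist functions $v_t$, $t\geq0$, with the following properties, where $c_1,c_2>0$.
\begin{enumerate}[i)]
\item For $t>0$ the function $v_t$ is smooth near $\overline H$, and for all $\psi\in C_c^\infty(\R^N)$
\begin{equation}\label{vt}
\Q_H(v_t,\psi)=c_1\int_{\R^{N-1}}\frac{t\,P(x')\,\psi(x',0)}{(|x'|^2+t^2)^{\frac N2+m}}\,dx'.
\end{equation}
\item As $t\to0$, $v_t\to v_0$ with all derivatives, locally uniformly outside the half-line $\{x'=0,\ x_N\leq0\}$.
\item The function $v_0$ is a homogeneous solution in $X_{m-N}(H)$, and $v_0(x',0)=c_2P(x')|x'|^{-N}$.
\end{enumerate}
\end{lem}
\begin{proof}
For a unit vector $\xi\in\R^{N-1}$ consider on $H^m(0,\infty)$ the form
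$$
\mathfrak q(\Theta,\vartheta)=\int_0^\infty\M D^m\big(\Theta(x_N)e^{i\xi\cdot x'}\big):\overline{D^m\big(\vartheta(x_N)e^{i\xi\cdot x'}\big)}\,dx_N.
$$
It is Hermitian, coercive and independent of $\xi$, hence it has real coefficients. Let $\Theta$ satisfy $\mathfrak q(\Theta,\vartheta)=\overline{\vartheta(0)}$ for all $\vartheta$. Then $(\partial_N^2-1)^m\Theta=0$, so $\Theta(x_N)=\sum_{l<m}\pi_lx_N^le^{-x_N}$ with $\pi_l\in\R$. Moreover $\pi_0=\Theta(0)=\mathfrak q(\Theta,\Theta)>0$.

We set $\mathcal EU=\sum_{l<m}\pi_l(-x_N)^l\partial_N^lU$. By the definition of $\Theta$ and by scaling, the identity
\begin{equation}\label{EU}
\Q_H(\mathcal EU,\psi)=-\int_{\partial H}\partial_N^{2m-1}U\,\psi\,dx'\,,\ \ \ \forall\psi\in C_c^\infty(\R^N),
\end{equation}
holds for $U=e^{i\xi\cdot x'-|\xi|x_N}$ and all $\xi\ne0$. For $t\geq0$ let
$$
Y_t(x)=P(x)\,|x+te_N|^{2-N-2m},\qquad U_t=\int_0^\infty s^{2m-3}Y_{t+s}\,ds,\qquad v_t=\mathcal EU_t.
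$$
Since $P$ is harmonic, $Y_t$ is a multiple of $P(\partial)|x+te_N|^{2-N}$. For $t>0$ it is therefore a multiple of $\int P(\xi)|\xi|^{-1}e^{i\xi\cdot x'-|\xi|(x_N+t)}d\xi$ on $\overline H$, and so it satisfies \eqref{EU}.

The integral defining $U_t$ converges locally uniformly, with all derivatives, outside the half-line $\{x'=0,\ x_N\leq-t\}$, and $U_t=U_0(\cdot+te_N)$. This gives ii) and shows that $U_t$ satisfies \eqref{EU} for $t>0$. Integrating by parts in $s$ we get $\partial_N^{2m-2}U_t=(2m-3)!\,Y_t$, and \eqref{vt} follows.

Finally, $v_0$ is odd and homogeneous of degree $m-N$. It is a homogeneous solution, as we see by letting $t\to0$ in \eqref{vt} with $\psi$ vanishing near the origin. On $\partial H$ it equals $\pi_0U_0$, which is a positive multiple of $P(x')|x'|^{-N}$.
\end{proof}

\subsection{Perturbation of the exponent}
For a continuous function $\phi$ on $\R^{N-1}$, positively homogeneous of degree one, we set
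$$
I(\phi)=\int_{S^{N-2}}\phi\,k\,dS,\qquad k(x')=P(\partial)\big(P(x')|x'|^{-N}\big).
$$

\begin{lem}\label{perturb}
Let $\phi$ be invariant and smooth outside the origin. For $|\varepsilon|$ small there exists a non-zero homogeneous solution in $X_{\lambda(\varepsilon)}(K_\varepsilon)$, where
$$
\lambda(\varepsilon)=m-c\,I(\phi)\,\varepsilon+o(\varepsilon)
$$
and $c>0$ depends only on $N,m,\sigma$.
\end{lem}
\begin{proof}
We extend $\phi$ to an invariant function $\Phi\in C^\infty(\R^N\setminus\{0\})$, positively homogeneous of degree one. For $|\varepsilon|$ small, $\Psi_\varepsilon(x)=x+\varepsilon\Phi(x)e_N$ is a diffeomorphism of $\R^N\setminus\{0\}$ which maps $H$ onto $K_\varepsilon$ and commutes with the dilations and with the $m$ reflections.

Let $X$ be the space of odd functions in $H^m(S_+)$, which we extend as homogeneous functions of degree zero, and let $r=|x|$. For $a,b\in X$ we set
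$$
\mathfrak a_{\varepsilon,\lambda}(a,b)=\big[(r^\lambda a)\circ\Psi_\varepsilon^{-1},\,(r^{\lambda^*}b)\circ\Psi_\varepsilon^{-1}\big]_{K_\varepsilon}.
$$
If $g$ is homogeneous of degree $-N$, then $\int_{K_\varepsilon\cap S^{N-1}}g\,dS=\int_{S_+}(g\circ\Psi_\varepsilon)\det D\Psi_\varepsilon\,dS$. Hence $\mathfrak a_{\varepsilon,\lambda}$ is a bounded bilinear form on $X$ which depends smoothly on $(\varepsilon,\lambda)$. By Lemma \ref{hom} i), we have to find $\lambda$ and $a\neq0$ such that $\mathfrak a_{\varepsilon,\lambda}(a,\cdot)=0$.

Let $a_0$ and $b_0$ be the restrictions of $P$ and $v_0$ to $S_+$, and define $L:X\to X'$ by $La=\mathfrak a_{0,m}(a,\cdot)$. On $S_+$ the difference $D^m(r^\lambda a)-D^m(r^{\lambda^*}a)$ involves only derivatives of $a$ of order less than $m$. Thus $\mathfrak a_{0,m}$ satisfies G\aa rding's inequality, and $L$ is a Fredholm operator of index zero. By Lemma \ref{hom} iii) its kernel is spanned by $a_0$. By Lemma \ref{hom} i) applied to $v_0$, its range is contained in the annihilator of $b_0$, hence it coincides with it.

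We first compute the derivative with respect to $\lambda$. For a smooth function $\chi$ of $\log r$, let
$$
E(\chi,v)=\M D^m(\chi P):D^mv-\M D^mP:D^m(\chi v).
$$
This expression vanishes where $\chi$ is locally constant. By the Leibniz rule, $E(\chi,v_0)=\sum_{l=1}^m\chi^{(l)}(\log r)E_l(x)$, where the functions $E_l$ are homogeneous of degree $-N$ and do not depend on $\chi$. The choice $\chi=\log r$ shows that
$$
\alpha:=\partial_\lambda\mathfrak a_{0,\lambda}(a_0,b_0)\big|_{\lambda=m}=\int_{S_+}E_1\,dS.
$$
Let now $\chi=1$ for small $r$ and $\chi=0$ for large $r$. Then $\int_HE(\chi,v_0)\,dx=-\alpha$. Since $\Q_H(P,\chi v_t)=0$ for $t>0$, Lemma \ref{dual} gives
$$
-\alpha=\lim_{t\to0}\int_HE(\chi,v_t)\,dx=\lim_{t\to0}\Q_H(v_t,\chi P)=c_1\int_{\R^{N-1}}\frac{P(x')^2}{(1+|x'|^2)^{\frac N2+m}}\,dx'>0.
$$

Next, we differentiate $\mathfrak a_{\varepsilon,m}(a_0,b_0)=[P\circ\Psi_\varepsilon^{-1},v_0\circ\Psi_\varepsilon^{-1}]_{K_\varepsilon}$ at $\varepsilon=0$. The derivatives of the two entries belong to $X_m(H)$ and $X_{m-N}(H)$, so they give no contribution by Lemma \ref{hom} i). The boundary of $K_\varepsilon\cap S^{N-1}$ moves inwards with speed $\phi$. By \eqref{MP} and Lemma \ref{dual} iii),
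$$
\beta:=\partial_\varepsilon\mathfrak a_{\varepsilon,m}(a_0,b_0)\big|_{\varepsilon=0}=-\int_{S^{N-2}}\phi\,\M D^mP:D^mv_0\,dS=-(1-\sigma)\,m!\,c_2\,I(\phi).
$$

Let $\tilde X$ be a closed complement of $\R a_0$ in $X$. Since $\alpha\ne0$, the differential at $(m,0)$ of the map $(\lambda,a)\mapsto\mathfrak a_{0,\lambda}(a_0+a,\cdot)$ is an isomorphism from $\R\times\tilde X$ onto $X'$. By the Implicit Function Theorem there exist smooth functions $\lambda(\varepsilon)$ and $a(\varepsilon)\in\tilde X$, with $\lambda(0)=m$ and $a(0)=0$, such that $\mathfrak a_{\varepsilon,\lambda(\varepsilon)}(a_0+a(\varepsilon),\cdot)=0$. Evaluating at $b_0$ and differentiating we obtain $\beta+\alpha\lambda'(0)=0$, which is the required formula.
\end{proof}

\subsection{The choice of the cone}
It remains to show that a convex $\phi$ can lower the exponent. This is the point where we use the assumption $N\geq4$.

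\begin{lem}\label{convexphi}
Let $m\geq2$ and $N\geq4$. There exists a convex invariant function $\phi$ on $\R^{N-1}$, positively homogeneous of degree one and smooth outside the origin, such that $I(\phi)>0$.
\end{lem}
\begin{proof}
A convex function which is positively homogeneous of degree one is a limit, uniformly on the sphere, of functions of the same kind which are smooth outside the origin \cite[\S3.4]{schneider}. Moreover $k$ is invariant, so averaging $\phi$ over the group generated by the reflections does not change $I(\phi)$. Thus we may disregard smoothness and invariance.

We shall use the formula
\begin{equation}\label{slice}
\int_{S^{d-1}}g\,dS=\int_{\{|\xi\cdot x|=1\}}g\,dS,
\end{equation}
valid for every unit vector $\xi\in\R^d$ and every $g$ which is homogeneous of degree $-d$ and bounded on $S^{d-1}$. It follows by central projection.

We take $\phi$ depending only on $y=(x_1,x_2,x_3)$. The integral of $|x'|^{-N}$ in the remaining $N-4$ variables is a positive multiple of $|y|^{-4}$. By \eqref{slice}, $I(\phi)$ is then a positive multiple of
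$$
I_3(\phi)=\int_{S^2}\phi\,k_3\,dS,\qquad k_3(y)=P(\partial)\big(P(y)|y|^{-4}\big).
$$
Let $\xi=(\sin\frac\pi m,\cos\frac\pi m,0)$, and note that $\xi_1>0$ since $m\geq2$. We claim that:
\begin{enumerate}[a)]
\item $I_3(\phi)=0$ if $\phi$ does not depend on $y_1$;
\item $I_3(|\xi\cdot y|)=0$;
\item $\int_\R|y_1|\,k_3(y_1,0,1)\,dy_1=-2^{m-1}m!$.
\end{enumerate}

The polynomial $P$ is divisible by $y_1$, so $k_3$ is the derivative in $y_1$ of a homogeneous function of degree $-3$. Integrating on the planes $|y_3|=1$ we obtain a). Since $P(\xi)=0$, the polynomial $P$ is also divisible by $\xi_2y_1-\xi_1y_2$. Thus $k_3$ is the derivative of a homogeneous function of degree $-3$ in a direction parallel to the planes $|\xi\cdot y|=1$, and b) follows.

To prove c), let $z=y_2+iy_1$, $t=|z|^2$ and $h(t)=(1+t)^{-2}$. On the plane $y_3=1$ we have
$$
k_3=-2^{m-2}(\partial_{\bar z}^m-\partial_z^m)\big((z^m-\bar z^m)h(|z|^2)\big)=2^{m-1}\Big((t^mh)^{(m)}-{\rm Re}(z^{2m})\,h^{(m)}\Big).
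$$
For $y_2=0$ we have $t=y_1^2$ and $z^{2m}=(-t)^m$. Now $(t^mh)^{(m-1)}$ vanishes at $0$ and at infinity, while $\int_0^\infty(-t)^mh^{(m)}dt=m!\int_0^\infty h\,dt=m!$. This gives c).

By c) and by continuity, there exists $b>0$ such that
\begin{equation}\label{negative}
\int_\R|\xi\cdot y|\,k_3(y_1,y_2,\pm1)\,dy_1<0\qquad{\rm for\ }|y_2|\leq b.
\end{equation}
For $\delta\geq0$ consider the convex functions
$$
\phi_\delta(y)=\max\big\{|y_2|+\delta|\xi\cdot y|,\ b|y_3|\big\}.
$$
By a), $I_3(\phi_0)=0$. By the Dominated Convergence Theorem and by b),
$$
\lim_{\delta\to0^+}\frac{I_3(\phi_\delta)}\delta=\int_{S^2\cap\{|y_2|>b|y_3|\}}|\xi\cdot y|\,k_3\,dS=-\int_{S^2\cap\{|y_2|<b|y_3|\}}|\xi\cdot y|\,k_3\,dS.
$$
The last expression is positive by \eqref{slice} and \eqref{negative}. Hence $I(\phi_\delta)>0$ for small $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Lemmas \ref{perturb} and \ref{convexphi}, for small $\varepsilon>0$ the cone $K=K_\varepsilon$ is convex and carries a non-zero homogeneous solution $u_0$ of degree $\lambda\in(m-1,m)$. Since $\lambda$ is not an integer, $D^mu_0$ does not vanish identically. Hence $D^mu_0$ is not in $L^p$ near the origin if $p\geq N/(m-\lambda)$.

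Let $\Omega=K\cap B(0,2)$, and let $\chi\in C_c^\infty(B(0,1))$ be equal to one on $B(0,\frac12)$. Away from the vertex, Green's formula reads
$$
\Q_K(v,\psi)=\int_K(-\Delta)^mv\,\psi\,dx+\sum_{j=0}^{m-1}\int_{\partial K}B_jv\,\partial_\nu^j\psi\,dS.
$$
Here $B_j$ has order $2m-1-j$, and its coefficient of $\partial_\nu^{2m-1-j}$ does not vanish. The functions $B_j(\chi u_0)$ are smooth and supported in $\partial K\cap\{\frac12\leq|x|\leq1\}$. By prescribing successively the normal derivatives of orders $m,\dots,2m-1$, we find $\zeta\in C_c^\infty(\{\frac14<|x|<\frac32\})$ such that $B_j\zeta=B_j(\chi u_0)$ for all $j$.

We set $u=\chi u_0-\zeta$ and $f=(-\Delta)^mu$. The function $f$ is smooth in $\overline\Omega$, because it vanishes near the origin. The identity $\Q_\Omega(u,\varphi)=\int_\Omega f\varphi\,dx$ holds for smooth $\varphi$ vanishing near the origin by Green's formula, and for $\varphi\in C_c^\infty(B(0,\frac14))$ by Lemma \ref{hom} ii). By a partition of unity and by density it holds for all $\varphi\in H^m(\Omega)$. Since $u=u_0$ near the origin, the theorem is proved.
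\end{proof}

\appendix

\section{Monotonicity of the Neumann eigenvalues in the order}\label{mono}
Here $\sigma=0$. Let $A_m$ be the non-negative self-adjoint operator in $L^2(\Omega)$ associated with the form $\int_\Omega|D^mu|^2dx$ on $H^m(\Omega)$. We denote by $\mu_1^{(m)}\leq\mu_2^{(m)}\leq\cdots$ its eigenvalues, counted with multiplicity and including the zero ones. All norms in this appendix are those of $L^2(\Omega)$.

\begin{thm}
Let $\Omega$ be a bounded convex domain in $\R^N$ and $m\geq1$. Every $u$ in the domain of $A_m^{\frac{m+1}{2m}}$ belongs to $H^{m+1}(\Omega)$ and satisfies
\begin{equation}\label{op}
\|D^{m+1}u\|\leq\big\|A_m^{\frac{m+1}{2m}}u\big\|.
\end{equation}
In particular, $\big(\mu_j^{(m+1)}\big)^{\frac1{m+1}}\leq\big(\mu_j^{(m)}\big)^{\frac1m}$ for all $j\geq1$.
\end{thm}
\begin{proof}
We recall the Heinz inequality \cite{kato}. Let $A,B$ be non-negative self-adjoint operators with $D(B)\subseteq D(A)$ and $\|Av\|\leq\|Bv\|$ on $D(B)$. Then the same holds for $A^\theta$ and $B^\theta$, for all $\theta\in[0,1]$.

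We argue by induction on $m$. First, we have
\begin{equation}\label{heinz}
\big\|A_m^{\frac{m-1}{2m}}\varphi\big\|\leq\|D^{m-1}\varphi\|\,,\ \ \ \forall\varphi\in H^m(\Omega).
\end{equation}
This is trivial for $m=1$. For $m\geq2$, inequality \eqref{op} with $m-1$ in place of $m$ reads $\|A_m^{1/2}v\|\leq\|A_{m-1}^{m/(2m-2)}v\|$, and \eqref{heinz} follows by taking $\theta=\frac{m-1}m$.

Let $u$ be a finite linear combination of eigenfunctions of $A_m$. By \eqref{heinz},
$$
\Big|\int_\Omega D^mu:D^m\varphi\,dx\Big|=\Big|\int_\Omega A_m^{\frac{m+1}{2m}}u\;A_m^{\frac{m-1}{2m}}\varphi\,dx\Big|\leq\big\|A_m^{\frac{m+1}{2m}}u\big\|\,\|D^{m-1}\varphi\|.
$$
Theorem \ref{main} and Remark \ref{functional} give \eqref{op} for such $u$, and the general case follows by density. The last statement follows from the Min-Max Principle for $A_{m+1}$, by using the span of the first $j$ eigenfunctions of $A_m$ as a test space.
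\end{proof}

\section{Steklov expansions in $H^3(\Omega)$}\label{stek}
Let $m=2$. We consider problem ${\rm BS}_\lambda$ of \cite{LP} with $\lambda=0$, namely
$$
\Q_\Omega(u,\varphi)=\mu\int_{\partial\Omega}u\varphi\,dS\,,\ \ \ \forall\varphi\in H^2(\Omega).
$$
By \cite[\S3.3]{LP} it has eigenvalues $\mu_j\geq0$ and eigenfunctions $u_j$ whose traces form an orthonormal basis of $L^2(\partial\Omega)$. By \cite[Theorem 4.1]{LP}, the traces of $H^2(\Omega)$ are the sums $\sum_ja_ju_j$ with $\sum_j\mu_ja_j^2<\infty$. On convex domains one more derivative can be read from the coefficients.

\begin{cor}
Let $\Omega$ be a bounded convex domain in $\R^N$ and $\sigma\in[-\frac1N,1)$. Then $u_j\in H^3(\Omega)$ for all $j$. If $\sum_j\mu_j^{5/3}a_j^2<\infty$, then the series $\sum_ja_ju_j$ converges in $H^3(\Omega)$.
\end{cor}
\begin{proof}
Let $\hat\varphi_j=\int_{\partial\Omega}\varphi u_j\,dS$. By Bessel's inequality, $\sum_j(1+\mu_j)\hat\varphi_j^2\leq C\|\varphi\|^2_{H^2(\Omega)}$. Moreover,
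$$
\Big(\sum_j\hat\varphi_j^2\Big)^{\frac12}=\|\varphi\|_{L^2(\partial\Omega)}\leq C\|\varphi\|_{L^2(\Omega)}^{\frac34}\|\varphi\|_{H^2(\Omega)}^{\frac14},
$$
so the map $\varphi\mapsto(\hat\varphi_j)_j$ is bounded from $(L^2(\Omega),H^2(\Omega))_{\frac14,1}$ to $l^2$. Real interpolation with parameters $(\frac13,2)$ and the Reiteration Theorem \cite[\S3.5]{BL} give
$$
\sum_j\mu_j^{\frac13}\hat\varphi_j^2\leq C\|\varphi\|^2_{H^1(\Omega)}.
$$
For a finite sum $u=\sum_ja_ju_j$ we deduce that
$$
|\Q_\Omega(u,\varphi)|=\Big|\sum_j\mu_ja_j\hat\varphi_j\Big|\leq C\Big(\sum_j\mu_j^{\frac53}a_j^2\Big)^{\frac12}\|\nabla\varphi\|_{L^2(\Omega)},
$$
where we have subtracted from $\varphi$ its mean. By Theorem \ref{main} and Remark \ref{functional}, $\|D^3u\|^2_{L^2(\Omega)}\leq C\sum_j\mu_j^{5/3}a_j^2$. Since the series converges in $H^2(\Omega)$, the statement follows.
\end{proof}

\begin{thebibliography}{99}
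\bibitem{BK} K. Balasubramanian and S. Kasiviswanathan. A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728, 2026.
\bibitem{BM} A. Barton and S. Mayboroda. Higher-order elliptic equations in non-smooth domains: history and recent results. arXiv:1508.04993, 2015.
\bibitem{BL} J. Bergh and J. L\"ofstr\"om. {\em Interpolation spaces. An introduction}. Springer, 1976.
\bibitem{BR} H. Blum and R. Rannacher. On the boundary value problem of the biharmonic operator on domains with angular corners. {\em Math. Methods Appl. Sci.}, 2:556--581, 1980.
\bibitem{FNT} V. Ferone, C. Nitsch, and C. Trombetti. A remark on optimal weighted Poincar\'e inequalities for convex domains. {\em Rend. Lincei Mat. Appl.}, 23:467--475, 2012.
\bibitem{GS} J. Geng and Z. Shen. Neumann problems for the Stokes equations in convex domains. arXiv:2410.16650, 2024.
\bibitem{grisvard} P. Grisvard. {\em Elliptic problems in nonsmooth domains}. Pitman, 1985.
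\bibitem{kadlec} J. Kadlec. The regularity of the solution of the Poisson problem in a domain whose boundary is similar to that of a convex domain. {\em Czechoslovak Math. J.}, 14:386--393, 1964.
\bibitem{kato} T. Kato. Notes on some inequalities for linear operators. {\em Math. Ann.}, 125:208--212, 1952.
\bibitem{koldobsky} A. Koldobsky. {\em Fourier analysis in convex geometry}. Amer. Math. Soc., 2005.
\bibitem{kon} V.A. Kondrat'ev. Boundary value problems for elliptic equations in domains with conical or angular points. {\em Trudy Moskov. Mat. Ob\v s\v c.}, 16:209--292, 1967.
\bibitem{KMR} V.A. Kozlov, V.G. Maz'ya, and J. Rossmann. {\em Spectral problems associated with corner singularities of solutions to elliptic equations}. Amer. Math. Soc., 2001.
\bibitem{LP} P.D. Lamberti and L. Provenzano. On the explicit representation of the trace space $H^{\frac32}$ and of the solutions to biharmonic Dirichlet problems on Lipschitz domains via multi-parameter Steklov problems. arXiv:1905.00712, 2019.
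\bibitem{MM} S. Mayboroda and V. Maz'ya. Boundedness of the Hessian of a biharmonic function in a convex domain. {\em Comm. Partial Differential Equations}, 33:1439--1454, 2008.
\bibitem{mazya} V. Maz'ya. Boundedness of the gradient of a solution to the Neumann--Laplace problem in a convex domain. {\em C. R. Math. Acad. Sci. Paris}, 347:517--520, 2009.
\bibitem{mclean} W. McLean. {\em Strongly elliptic systems and boundary integral equations}. Cambridge University Press, 2000.
\bibitem{PW} L.E. Payne and H.F. Weinberger. An optimal Poincar\'e inequality for convex domains. {\em Arch. Rational Mech. Anal.}, 5:286--292, 1960.
\bibitem{provenzano} L. Provenzano. Inequalities between Dirichlet and Neumann eigenvalues of the polyharmonic operators. {\em Proc. Amer. Math. Soc.}, 147:4813--4821, 2019.
\bibitem{schneider} R. Schneider. {\em Convex bodies: the Brunn--Minkowski theory}. Second edition, Cambridge University Press, 2014.
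\bibitem{shen05} Z. Shen. Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators. {\em Ann. Inst. Fourier}, 55:173--197, 2005.
\bibitem{shen07} Z. Shen. The $L^p$ boundary value problems on Lipschitz domains. {\em Adv. Math.}, 216:212--254, 2007.
\bibitem{tolksdorf} P. Tolksdorf. The Stokes resolvent problem: optimal pressure estimates and remarks on resolvent estimates in convex domains. arXiv:1911.06231, 2019.
\bibitem{verchota} G.C. Verchota. The biharmonic Neumann problem in Lipschitz domains. {\em Acta Math.}, 194:217--279, 2005.
\end{thebibliography}
\end{document}
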